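\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HG}{\mathrm{HG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\OGC}{\mathrm{OGC}}
\newcommand{\RGC}{\mathrm{RGC}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mO}{\mathrm{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Hairy graphs to oriented graphs via a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andersson and \v Zivkovi\'c that one map
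$\OGC_{n+1}\to\HGC_{n,n}$ from the oriented to the hairy graph complex is a
quasi-isomorphism both for the fixed source differential and for the full one.
Over a fixed underlying graph, each of the two complexes is described by a quotient
of an exterior algebra, and the dual map is the algebra homomorphism that sends a
vertex to the sum of its half-edges. Compatibility with the differentials then
follows from the Leibniz rule, and the homology is computed with a single
contracting homotopy.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the zig-zag
$$(\HGC_{0,0},\delta)\longleftarrow(\OGC_1,\delta_0)\longrightarrow(\RGC[1],\delta)$$
by which A.~Andersson and M.~\v Zivkovi\'c \cite{AZ} relate hairy graphs to ribbon
graphs, and so to moduli spaces of curves. In the middle is the oriented graph
complex, with the part $\delta_0$ of its differential that keeps the number of
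sources fixed (or of targets, after reversing all edges). The right arrow comes from
the work of S.~Merkulov and T.~Willwacher \cite{MW}. The left arrow is provided by
the following result, \cite[Theorem~1.1]{AZ}, of which we give a simpler proof.

\begin{thm}\label{thm:main}
For every $n\in\Z$ there is an explicit homogeneous linear map
$G:\OGC_{n+1}\to\HGC_{n,n}$ for which both
$$G:(\OGC_{n+1},\delta_0)\to(\HGC_{n,n},\delta)
\qquad\text{and}\qquad
G:(\OGC_{n+1},\delta)\to(\HGC_{n,n},\delta+\chi)$$
are quasi-isomorphisms, $\chi$ being the differential that attaches a hair.
\end{thm}

Our hairy graphs may have tadpoles, as in \cite{DGC2,AWZ}. The definition in
\cite{AZ} excludes them, and we treat that convention too.

\begin{cor}\label{cor:nt}
Suppose that tadpoles are excluded from $\HGC_{n,n}$. For odd $n$,
Theorem~\ref{thm:main} holds unchanged. For even $n$, it holds after removing from
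$\OGC_{n+1}$ the one-dimensional direct summand spanned by
$D=(\bullet\rightrightarrows\bullet)$.
\end{cor}

The exception $D$ is not listed in \cite{AZ}, but it cannot be avoided; see
Remark~\ref{rem:D}.

In \cite{AZ}, and in the extension to labelled hairs by Andersson, Willwacher and
\v Zivkovi\'c \cite{AWZ}, the dual $\Phi$ of $G$ is a signed sum over spanning
forests, following \cite{Multi,MultiSourced}. To show that it is a chain map, one
regroups the forests and cancels terms around cycles and along paths between hairs.
To show that it is a quasi-isomorphism, one passes through a sequence of auxiliary
complexes with an additional type of edge, compares consecutive ones case by case,
and then follows the image of $\Phi$ through the sequence.

The proof given here rests on the observation that $\Phi$ is \emph{multiplicative}.
Over a fixed underlying graph, we write hairy graphs as monomials in odd variables
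$x_v$ indexed by vertices, and oriented graphs as monomials in odd variables
$\theta_a$ indexed by directed edges. Then $\Phi$ is the algebra homomorphism
\begin{equation}\label{eq:intro}
x_v\longmapsto\omega_v=\sum_{a\text{ enters }v}\theta_a .
\end{equation}
Both cancellation arguments are replaced by the identity
$\sum_v\omega_v=\sum_a\theta_a$. Moreover, multiplication by each single factor
$\omega_v$ is already a quasi-isomorphism (Lemma~\ref{lem:key}), so the homology and
its generator are found in one step. The proof uses no forests and no additional
edge type, and one filtration serves for both parts of the theorem. All signs are
checked, and no result on graph homology is quoted.

\begin{rem}
Three ingredients are inherited from \cite{Multi,MultiSourced,AZ}: erasing bivalent
targets, filtering by the number of remaining vertices, and inducting along an edge
that leaves a source. Our algebra $\cA_\Gamma$ is the exterior face ring of a complex
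of acyclic subgraphs, of the kind studied by Bj\"orner and Welker \cite{BW} and by
Hultman \cite{Hultman}. Generating rooted forests by products of odd variables is
familiar from the matrix-tree theorem, see \cite{Abd}. The comparison of
$\OGC_{n+1}$ with Kontsevich's graph complex without hairs is due to Willwacher
\cite{oriented}, and has further proofs in \cite{Multi,Merk,MWW}.
\end{rem}

\subsection*{Structure of the paper}
Section~\ref{s:def} fixes the complexes and their signs. The map $\Phi$ is
constructed in Section~\ref{s:map}, and Theorem~\ref{thm:main} is proved in
Section~\ref{s:qi}. Section~\ref{s:app} deduces Corollary~\ref{cor:nt} and applies
the same argument to sourced graphs.

\section{Definitions and signs}\label{s:def}

\subsection{General notation}
The ground field $\K$ has characteristic zero. Graphs are finite and connected, have
at least one vertex, and may have multiple edges. We write $V$ and $E$ for the sets of
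vertices and edges. A \emph{tadpole} is an edge whose two ends are at the same
vertex; exchanging these ends counts as an automorphism of an undirected graph.

An \emph{arc} $a:u\to v$ is an edge together with a direction, and $v$ is its
\emph{head}. Every undirected edge, even a tadpole, has two arcs $a$ and $\bar a$.
Directed cycles of length one and two count as cycles. In particular $\{a,\bar a\}$
always contains a directed cycle.

In a directed graph, a \emph{source} has no incoming edge, a \emph{target} has no
outgoing edge, and a \emph{passing vertex} has exactly one edge of each kind.

\subsection{Words}
Fix $N\in\Z$. Regard the vertices of a graph as symbols of parity $N$, its edges as
symbols of parity $N+1$, and its hairs, if any, as odd symbols. They commute according
to the Koszul rule. An undirected edge is represented by either of its arcs, with
$\bar a=(-1)^Na$. A \emph{word} of the graph is the product of all its symbols, in any
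order and with either sign. The space \emph{spanned} by a class of graphs is generated
by the pairs $(X,o)$ of a graph and a word, modulo isomorphisms and $(X,-o)=-(X,o)$.
This is the sign rule of \cite[Section~2]{AZ}, written with coinvariants.

We use two operations on graphs with words. The \emph{contraction} $c_a$ of an edge
$a:u\to v$ with $u\ne v$ to a vertex $w$, and the \emph{deletion} of a hair $\eta$,
act on words by
$$u\,a\,v\,R\mapsto w\,R,\qquad\qquad \eta\,R\mapsto R .$$
Since $u\,a\,v=v\,\bar a\,u$, we have $c_{\bar a}=c_a$. Both operations are odd:
performing one behind a prefix $P$ costs the sign $(-1)^{|P|}$.

\emph{Any two of these operations anticommute whenever both composites are defined.}
If they involve disjoint symbols, this is the Koszul rule. Otherwise they contract the
two edges of a path $u\,a\,v\,b\,z$. Starting with $a$ then gives the sign $+$, and
starting with $b$ gives the sign $-$, because the prefix $u\,a$ is odd.

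\subsection{Oriented and hairy graph complexes}
The space $\OG_{n+1}$ is spanned, with $N=n+1$, by \emph{oriented graphs}: directed
graphs without directed cycles whose vertices are at least bivalent and not passing.
The space $\HG_n$ is spanned, with $N=n$, by \emph{hairy graphs}: undirected graphs
with at least one hair whose vertices are at least trivalent, hairs included. In both
cases the degree is $N-N|V|-(1-N)|E|$ minus the number of hairs.

On both spaces, $d$ is the sum of the contractions of all edges other than tadpoles.
On $\HG_n$, the differential $h$ is the sum of all hair deletions. Terms that leave the
given class of graphs are dropped. A contraction never increases the number of
sources, since the new vertex can be a source only if the tail of the edge was one. We
write $d_0$ for the part of $d$ on $\OG_{n+1}$ that preserves this number.

The spaces $\OGC_{n+1}$ and $\HGC_{n,n}$ are the duals of $\OG_{n+1}$ and $\HG_n$, and
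$\delta,\delta_0,\chi$ are dual to $d,d_0,h$.

\section{The map $\Phi$ as a product}\label{s:map}

\subsection{Cores}
A \emph{core} is an undirected graph $\Gamma$ without hairs whose vertices are at least
bivalent. Let $V^+\subseteq V$ be its set of vertices of valence at least three.

A core gives a hairy graph $\Gamma^\mH$, with one hair $\eta_v$ at every vertex $v$. It
also gives an oriented graph $\Gamma^\mO$, in which every edge, with arcs $a:u\to v$
and $\bar a$, is replaced by
$$u\xrightarrow{\ q_{\bar a}\ }m\xleftarrow{\ q_a\ }v .$$
We identify the words of $\Gamma^\mH$ with those of $\Gamma^\mO$ by the substitution
$$\eta_v\,v\mapsto v,\qquad a\mapsto(-1)^{n+1}q_{\bar a}\,m\,q_a .$$
It preserves parities and the relation $\bar a=(-1)^na$, and it commutes with
isomorphisms. From now on a core comes with such a word. The words span a
one-dimensional representation $o_\Gamma$ of $\Aut\Gamma$.

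Let $x_v$ denote the deletion of $\eta_v$, and $t_a$ the contraction of $q_a$. Thus
$t_a$ turns the subdivided edge above into a single edge $u\to v$.

\begin{lemma}\label{lem:sign}
Let $a:u\to v$ be an arc of $\Gamma$ with $u\neq v$. The contracted core $\Gamma/a$ has
a word for which
$$c_a\,x_v\,\Gamma^\mH=(\Gamma/a)^\mH,\qquad
t_{\bar a}\,t_a\,\Gamma^\mO=(\Gamma/a)^\mO .$$
With these words, $\Gamma/\bar a=-\Gamma/a$.
\end{lemma}
\begin{proof}
Both identities are clear for the underlying graphs. On corresponding words we have
\begin{gather*}
(\eta_uu)\,a\,(\eta_vv)\,R\ \mapsto\ \eta_u\,u\,a\,v\,R\ \mapsto\ -(\eta_uw)\,R,\\
(-1)^{n+1}u\,q_{\bar a}\,m\,q_a\,v\,R=u\,q_{\bar a}\,(v\,q_a\,m)\,R
\ \mapsto\ -u\,q_{\bar a}\,v\,R\ \mapsto\ -w\,R,
\end{gather*}
and the results correspond again. The last claim follows from
$t_at_{\bar a}=-t_{\bar a}t_a$.
\end{proof}

\subsection{Graphs as monomials}
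A hairy graph with two hairs at one vertex is zero, because hairs are odd. Any other
hairy graph is the same thing as a core together with the set $U$ of vertices that have
no hair, subject to $U\subseteq V^+$ and $U\ne V$. Let $\cB_\Gamma$ be the exterior
algebra on the $x_v$, $v\in V^+$, divided by $\prod_{v\in V}x_v$ in case $V^+=V$. Then
$g\mapsto g\,\Gamma^\mH$ induces an isomorphism
\begin{equation}\label{eq:B}
\bigoplus_\Gamma\,(\cB_\Gamma\otimes o_\Gamma)_{\Aut\Gamma}\cong\HG_n ,
\end{equation}
where the sum is over isomorphism classes of cores.

Call a set $A$ of arcs of $\Gamma$ \emph{admissible} if its heads lie in $V^+$ and it
contains no directed cycle. Applying the $t_a$, $a\in A$, to $\Gamma^\mO$ then gives an
oriented graph. Its bivalent targets are the remaining midpoints $m$, and its sources
are the vertices of $\Gamma$ that are not heads of $A$.

Every oriented graph arises in this way from a canonical pair $(\Gamma,A)$. Indeed, no
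two targets are adjacent, so we get $\Gamma$ by erasing each bivalent target, joining
its two edges into one, and forgetting directions. The edges that were not joined form
$A$. Their heads are neither bivalent targets nor passing vertices, so they lie in
$V^+$.

Let $\Lambda_\Gamma$ be the exterior algebra on variables $\theta_a$, one for each arc
with head in $V^+$. Let $\cA_\Gamma$ be its quotient by the monomials that contain a
directed cycle. Define $f*\Gamma\in\OG_{n+1}$, linearly in $f\in\Lambda_\Gamma$, by
$$\theta_{a_1}\cdots\theta_{a_k}*\Gamma=
\begin{cases}
t_{a_1}\cdots t_{a_k}\Gamma^\mO&\text{if $\{a_1,\dots,a_k\}$ is admissible,}\\
0&\text{otherwise,}
\end{cases}$$
for distinct arcs $a_i$. By the previous paragraph, $f\mapsto f*\Gamma$ induces an
isomorphism
\begin{equation}\label{eq:A}
\bigoplus_\Gamma\,(\cA_\Gamma\otimes o_\Gamma)_{\Aut\Gamma}\cong\OG_{n+1}.
\end{equation}

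On $\OG_{n+1}$ write $d=d'+d''$, where $d'$ contracts the edges that end at a bivalent
target and $d''$ contracts the others. Let $\partial_a$ be the odd derivation
$\partial/\partial\theta_a$ of $\Lambda_\Gamma$, taken to be zero if the head of $a$ is
bivalent.

\begin{lemma}\label{lem:d}
For all $f\in\Lambda_\Gamma$,
$$d'(f*\Gamma)=\Big(\sum_a\theta_a\,f\Big)*\Gamma,\qquad
d''(f*\Gamma)=\sum_a(\partial_af)*(\Gamma/a).$$
The first sum is over all variables. The second is over all arcs that are not tadpoles,
and in its $a$-th term we set $\theta_a=\theta_{\bar a}=0$ after differentiating.
\end{lemma}
\begin{proof}
Contraction does not lower valences in a core, so the remaining variables are indeed
variables of $\Gamma/a$. Let $f$ be a monomial, with set of arcs $A$.

Suppose that $A$ is admissible. The edges ending at a bivalent target are the $q_a$
with $a,\bar a\notin A$. Contracting $q_a$ creates a passing vertex if the head of $a$
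is bivalent, and gives $(\theta_af)*\Gamma$ otherwise. If $a$ or $\bar a$ is in $A$,
then $(\theta_af)*\Gamma=0$. This proves the first formula. The other edges are the
$q_{\bar a}$ with $a\in A$. Write $f=\theta_a\,\partial_af$ and move the even operator
$t_{\bar a}t_a$ past the other contractions. By Lemma~\ref{lem:sign}, contracting
$q_{\bar a}$ gives $(\partial_af)*(\Gamma/a)$, both being zero if a directed cycle
appears. This proves the second formula.

If $A$ contains a directed cycle, every term in both formulas vanishes. For
$(\partial_af)*(\Gamma/a)$ the reason is that either $\bar a\in A$, or the cycle leaves
a non-empty closed directed path in $\Gamma/a$.
\end{proof}

\subsection{The product formula}
For $v\in V^+$ let $\omega_v$ be the sum of the $\theta_a$ with head $v$. A set of arcs
that enters every vertex contains a directed cycle, so $\prod_{v\in V}\omega_v=0$ in
$\cA_\Gamma$ when $V^+=V$. Hence there is an algebra homomorphism
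$$\phi:\cB_\Gamma\to\cA_\Gamma,\qquad x_v\mapsto\omega_v .$$
It commutes with isomorphisms of cores. By \eqref{eq:B} and \eqref{eq:A} it defines
\begin{equation}\label{eq:Phi}
\Phi:\HG_n\to\OG_{n+1},\qquad\Phi(g\,\Gamma^\mH)=\phi(g)*\Gamma .
\end{equation}
This map has degree $\deg\Gamma^\mO-\deg\Gamma^\mH=1$, and it sends a graph with $s$
hairs to a combination of graphs with $s$ sources.

\begin{rem}
A non-zero term of $\prod_{v\in U}\omega_v$ chooses one incoming arc at each vertex
without a hair, and forms no cycle. This is a spanning forest rooted at the hairs. So,
up to sign conventions, $\Phi$ is the map of \cite{AZ}.
\end{rem}

\begin{prop}\label{prop:map}
We have $d\,\Phi=\Phi\,(d+h)$ and $d_0\,\Phi=\Phi\,d$.
\end{prop}
\begin{proof}
The differential $h$ is multiplication by $\sum_vx_v$, and $d'$ is multiplication by
$\sum_a\theta_a=\phi(\sum_vx_v)$. Therefore $d'\Phi=\Phi h$.

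We prove $d''\Phi=\Phi d$ edge by edge. Let $a:u\to v$ with $u\ne v$. By
Lemma~\ref{lem:d} and $\Gamma/\bar a=-\Gamma/a$, we need
$$\Phi(c_a\,g\,\Gamma^\mH)=\big((\partial_a-\partial_{\bar a})\phi(g)\big)*(\Gamma/a)$$
for every monomial $g$, where $\phi(g)$ is expanded in $\Lambda_\Gamma$. For $z\ne u,v$,
the factor $x_z$ anticommutes with $c_a$, and $\omega_z$ anticommutes with
$\partial_a-\partial_{\bar a}$ and is the same for $\Gamma$ and $\Gamma/a$. Such
factors can thus be pulled out on both sides. At most four monomials remain, and
Lemma~\ref{lem:sign} and the Leibniz rule give
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
g&1&x_v&x_u&x_ux_v\\ \hline
c_a\,g\,\Gamma^\mH&0&(\Gamma/a)^\mH&-(\Gamma/a)^\mH&-x_w(\Gamma/a)^\mH\\
(\partial_a-\partial_{\bar a})\phi(g)&0&1&-1&-\omega_u-\omega_v
\end{array}
$$
The first zero comes from two hairs at the new vertex $w$. In the last column
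$u,v\in V^+$, so $\omega_u+\omega_v$ becomes $\omega_w$ on setting
$\theta_a=\theta_{\bar a}=0$. Hence the two rows agree under $\Phi$.

This proves the first identity. Apply it to a graph with $s$ hairs and keep the terms
with $s$ sources to get the second.
\end{proof}

\section{The product is a quasi-isomorphism}\label{s:qi}

Fix a core $\Gamma$ and a set $U\subseteq V^+$ with $U\neq V$. Let
$\cA(U)\subseteq\cA_\Gamma$ be spanned by the admissible monomials whose set of heads is
exactly $U$. It is a complex under left multiplication by
$\sigma_U=\sum_{v\in U}\omega_v$.

\begin{lemma}\label{lem:key}
The homology of $(\cA(U),\sigma_U)$ is one-dimensional, and is spanned by the class of
$\prod_{v\in U}\omega_v$.
\end{lemma}
\begin{proof}
We use induction on $|U|$, starting from $\cA(\emptyset)=\K$. If $U\ne\emptyset$, then
by connectedness there is an arc $a:u\to v$ with $u\notin U$ and $v\in U$. Consider
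$C=\cA(U)\oplus\cA(U\setminus v)$ with the differential $\sigma_U$.

No monomial of $C$ has an arc entering $u$, so adding $a$ never closes a cycle. Also,
$C$ puts no condition on whether $v$ is a head. The basis of $C$ is therefore closed
under adding and removing $a$. So $\partial_a$ acts on $C$, with
$\partial_a\sigma_U+\sigma_U\partial_a=\id$, and $C$ is acyclic. Hence the connecting
map of
$$0\to\cA(U)\to C\to\cA(U\setminus v)\to0$$
is an isomorphism $H(\cA(U\setminus v))\to H(\cA(U))$. Since
$\sigma_U=\sigma_{U\setminus v}+\omega_v$, this map is multiplication by $\omega_v$.
\end{proof}

\begin{thm}\label{thm:Phi}
Both $\Phi:(\HG_n,d)\to(\OG_{n+1},d_0)$ and $\Phi:(\HG_n,d+h)\to(\OG_{n+1},d)$ are
quasi-isomorphisms.
\end{thm}
\begin{proof}
Let the \emph{weight} of a graph be the number of vertices of its core plus its number
of hairs or sources. The map $\Phi$ preserves the weight. On $\HG_n$, both $d$ and $h$
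lower it. On $\OG_{n+1}$, the part $d''$ lowers it. A term $\theta_a$ of $d'$, acting on
$\cA(U)$, preserves the weight if the head of $a$ is in $U$ and lowers it otherwise. The
terms that preserve it all belong to $d_0$.

Filtering by weight, we thus get the same associated graded map in both cases. It is
obtained from the maps
$$\phi:\bigoplus_U\Big(\K\prod_{v\in U}x_v,\ 0\Big)\longrightarrow
\bigoplus_U\big(\cA(U),\sigma_U\big)$$
by tensoring with $o_\Gamma$, taking $\Aut\Gamma$-coinvariants and summing over
$\Gamma$. These maps are quasi-isomorphisms by Lemma~\ref{lem:key}, and taking
coinvariants of a finite group is exact in characteristic zero. By the five lemma and
induction on $p$, the map $\Phi$ is a quasi-isomorphism on the graphs of weight at most
$p$. Homology commutes with the union over $p$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
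Let $G$ be the dual of $\Phi$. Dualisation over a field is exact, so the claim follows
from Theorem~\ref{thm:Phi}.
\end{proof}

\section{Application to tadpole-free and sourced graphs}\label{s:app}

\subsection{Hairy graphs without tadpoles}
Let $L$ be the hairy graph with one vertex, one tadpole and one hair, so that
$\Phi(L)=\pm D$. All our maps preserve $|E|-|V|$. The cores with $|E|=|V|$ are the
polygons, and all differentials vanish on the graphs over them. Hence $\K L$ and $\K D$
are direct summands. No differential removes a tadpole, so the hairy graphs other than
$L$ that have a tadpole span a subcomplex $T$. The next lemma is standard, compare
\cite[Proposition~3.4]{grt}.

\begin{lemma}\label{lem:T}
The complexes $(T,d)$ and $(T,d+h)$ are acyclic.
\end{lemma}
\begin{proof}
In a graph of $T$, a trivalent vertex with a tadpole has one more edge, which we call a
\emph{stalk}. The other end of a stalk is not a vertex of this kind, since the graph is
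connected and has a hair. Filter by the number of hairs plus the number of edges that are
not stalks. Contracting a stalk preserves this number, and all other terms of $d$ and $h$
lower it.

Given a graph of $T$, move every tadpole that sits at a vertex of valence at least four
onto a new stalk. A vertex with $k\geq1$ such tadpoles and $r$ other half-edges and hairs
has $r\ge1$ and $2k+r\ge4$, so its new valence $k+r$ is at least three. In this way the
graphs of $T$ correspond to pairs of a graph $X$ of $T$ with all tadpoles on stalks and a
set of stalks to be contracted. The associated graded complex is therefore the sum over
$X$ of the $\Aut X$-coinvariants of the exterior algebra on the stalks of $X$, tensored
with the line of words of $X$. The differential is multiplication by the sum of the
generators. There is at least one generator, so this complex is acyclic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nt}]
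For odd $n$, flipping a tadpole changes the sign of the word, so graphs with tadpoles are
zero already. For even $n$, hairy graphs with parallel edges are zero, so contraction
creates no tadpoles. The tadpole-free complex $\HG_n^{\mathrm{nt}}$ is then a subcomplex,
and $\HG_n=\HG_n^{\mathrm{nt}}\oplus\K L\oplus T$. By Theorem~\ref{thm:Phi} and
Lemma~\ref{lem:T}, the map $\Phi:\HG_n^{\mathrm{nt}}\to\OG_{n+1}/\K D$ is a
quasi-isomorphism for both pairs of differentials. Now dualise.
\end{proof}

\begin{rem}\label{rem:D}
For even $n$ the edges of $D$ are even, so $D$ is a non-zero homology class with one
source and $|E|=|V|$. A hairy graph with one hair and $|E|=|V|$ satisfies
$2|V|+1\ge3|V|$, so it is $L$. Without tadpoles, the class of $D$ therefore has no
counterpart.
\end{rem}

\subsection{Sourced graphs}
Define $\SG_{n+1}$ like $\OG_{n+1}$, but replace the absence of directed cycles by the
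requirement that there is a source and no tadpole. We recover the second
quasi-isomorphism result of \cite{AZ}, which for the differential $d$ is due to
\cite{MultiSourced}.

\begin{prop}
The projection $\SG_{n+1}\to\OG_{n+1}$ is a quasi-isomorphism for $d_0$ and for $d$.
\end{prop}
\begin{proof}
The decomposition \eqref{eq:A} and the weight filtration apply to $\SG_{n+1}$ as well,
with the following admissible sets: those whose heads lie in $V^+$ and miss some vertex,
and which contain no tadpole and no pair $\{a,\bar a\}$. Lemma~\ref{lem:key} holds with
the same proof, because the arc $a$ chosen there is not a tadpole and $\bar a$ does not
occur in $C$. On associated graded complexes, the projection sends the generator
$\prod_{v\in U}\omega_v$ to the generator $\prod_{v\in U}\omega_v$. We conclude as in
Theorem~\ref{thm:Phi}.
\end{proof}

\end{document}
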